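# Multiloop algebras of every nullity, and the twisted forms that are not multiloop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allison, Berman and Pianzola classified the multiloop Lie algebras of nullity 2. We classify multiloop algebras, and centreless cores of extended affine Lie algebras, in every nullity. We then determine exactly when a simple Lie algebra has twisted forms over a Laurent polynomial ring that are not multiloop algebras. In nullity 2 we classify all such forms. They correspond to mapping class group orbits of local systems on a once-punctured torus.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $0$. Let $R=k[t_1^{\pm1},\dots,t_n^{\pm1}]$, with $n\ge1$ and fraction field $K$. Let $\mathfrak g$ be a finite-dimensional simple Lie algebra.

A *form* of $\mathfrak g$ of nullity $n$ is a Lie $R$-algebra that is étale-locally isomorphic to $\mathfrak g\otimes R$. Its centroid is $R$. The basic examples are the *multiloop algebras* $L(\mathfrak g,\sigma)$, where $\sigma$ is an $n$-tuple of commuting automorphisms of finite order.

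A form $L$ is *isotropic* if $L_K$ has a nonzero ad-nilpotent element. A multiloop algebra is *exceptional* if $\mathfrak g$ is exceptional, or if $\mathfrak g$ has type $D_4$ and $\sigma$ involves triality. Isomorphisms are ungraded and $k$-linear unless stated otherwise.

For an alternating bicharacter $q$ of $\mathbb Z^n$, let $k_q$ be the quantum torus. It has a basis of units $x^\lambda$ with $x^\lambda x^\mu=q(\lambda,\mu)x^\mu x^\lambda$. Put $\mathfrak{sl}_r(A)=[M_r(A),M_r(A)]$.

### Previous results

1. Kac classified multiloop algebras for $n=1$, and Allison, Berman and Pianzola [ABP] did so for $n=2$.
2. The centreless cores of extended affine Lie algebras (EALAs) of nullity $n$ are the isotropic multiloop algebras, together with the algebras $\mathfrak{sl}_r(k_q)$ with $r\ge2$ and $q$ of infinite order [Ne, ABFP, Nao].
3. Allison [A], using the conjugacy theorem of [CGP1], classified the isotropic multiloop algebras except for the special unitary ones, which he left open. The exceptional isotropic ones form a list of 27 pairwise non-isomorphic algebras, each defined from some nullity on [A, Table 1].
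4. Gille and Pianzola [GP2] translated the problem into Galois cohomology of iterated Laurent series fields and solved several anisotropic cases.
5. Every form is $K$-isomorphic to a multiloop algebra [CGP2, Thm. 1.2]. Every isotropic form is a multiloop algebra (Stavrova [St]). Margaux's examples, of inner type $A$, show that not every form is [GP1, Ex. 5.7].

### New results

Let $f(v)=f(0)+\sum_{i\le j}a_{ij}v_iv_j$ be a function $\mathbb F_2^n\to\mathbb F_2$ of degree at most 2. Let $X\subseteq f^{-1}(0)$, viewed inside $\{0,1\}^n$, and let $r\ge0$. Let $A_f$ be the quantum torus with involution defined by
$$x_ix_j=(-1)^{a_{ij}}x_jx_i\quad(i<j),\qquad x_i^*=(-1)^{a_{ii}}x_i .$$
Let $E(f,X,r)$ be $M_{2r+|X|}(A_f)$ with the involution $T^\dagger=\Phi^{-1}(T^*)^t\Phi$, where
$$\Phi=\begin{pmatrix}0&I_r\\(-1)^{f(0)}I_r&0\end{pmatrix}\oplus\operatorname{diag}(x^\lambda)_{\lambda\in X}.$$
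Let $\mathfrak{su}(f,X,r)$ be the derived algebra of its skew elements.

Let $2d$ be the rank of the polar form of $f$, and put $N=2^d(2r+|X|)$. Call $f$ *orthogonal*, *unitary* or *symplectic* if it vanishes at more than, exactly, or fewer than half of the points.

**Theorem A.** *The multiloop algebras and the centreless cores of nullity $n$ together form the following four disjoint families.*

* **(I)** *$\mathfrak{sl}_r(k_q)$, where $r\ge2$, or $r=1$ and $q\ne1$ has finite order. Two are isomorphic if and only if $r=r'$ and $q'$ is $GL_n(\mathbb Z)$-equivalent to $q^{\pm1}$.*
* **(II)** *$\mathfrak{su}(f,X,r)$, where $N\ge3,4,7$ for $f$ unitary, symplectic, orthogonal respectively. Two are isomorphic if and only if $r=r'$ and an affine automorphism of $\mathbb F_2^n$ carries $(f,X)$ to $(f',X')$. The only exceptions are six coincidences in type $D_4$, listed in §4.3.*
* **(III)** *Those of Allison's 27 exceptional isotropic algebras that are defined in nullity $n$.*
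* **(IV)** *$L(\mathfrak g,\sigma)$, where $\sigma$ generates one of the 40 finite subgroups of $\operatorname{Aut}\mathfrak g$ in Table 1. Different entries give non-isomorphic algebras. Each entry that can be generated by $n$ elements gives exactly one algebra, except that $5^3$ gives two when $n=3$.*

*All are multiloop algebras except those in (I) with $q$ of infinite order. All are centreless cores except the anisotropic ones: (I) with $r=1$, (II) with $r=0$, and (IV).*

**Table 1.** Here $4\cdot2^5$ means $\mathbb Z/4\times(\mathbb Z/2)^5$, and so on. The embeddings are described in §5.

| $\mathfrak g$ | maximal abelian | not maximal |
|---|---|---|
| $G_2$ | $2^3$ | |
| $D_4$ | $3^3,\ 2^3\cdot3$ | |
| $F_4$ | $2^5,\ 3^3$ | |
| $E_6$ | $2^6,\ 2^7,\ 4\cdot2^4,\ 4^3,\ 3^4,\ 2\cdot3^3,\ 2^3\cdot3^2$ | $2^5,\ 2^6,\ 3^3$ |
| $E_7$ | $2^7,\ 2^8,\ 4\cdot2^5,\ 4^2\cdot2^3,\ 4^3\cdot2,\ 2^2\cdot3^3$ | $2^5,\ 2^6,\ 2^7,\ 2^7,\ 4\cdot2^4,\ 4^3$ |
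| $E_8$ | $2^8,\ 2^9,\ 4\cdot2^6,\ 4^3\cdot2^2,\ 3^5,\ 2^3\cdot3^3,\ 5^3$ | $2^5,\ 2^6,\ 2^7,\ 2^8,\ 4\cdot2^4,\ 4\cdot2^5$ |

Thus (IV) has $13,14,24,30,36,39$ members for $n=3,\dots,8$, and $40$ members for $n\ge9$.

The second theorem is the converse of Stavrova's.

**Theorem B.**

1. *Let $L$ be an anisotropic multiloop algebra. There are infinitely many $R$-isomorphism classes of forms $L'$ with $L'_K\cong L_K$ that are not multiloop algebras. If $k$ is uncountable, there are uncountably many $k$-isomorphism classes.*
2. *All forms of $\mathfrak g$ of nullity $n$ are multiloop algebras if and only if $n<\nu(\mathfrak g)$. Here $\nu=2$ in type $A$, and $\nu=3$ in types $G_2,F_4,E_6,E_7,E_8$. For $\mathfrak{so}_N$ ($N\ge7$, sign $+$) and $\mathfrak{sp}_N$ ($N\geq4$, sign $-$), $\nu$ is the least $n$ for which some $d\ge0$ satisfies*
$$2d\le n,\qquad 2^d\mid N,\qquad N\le2^{n-1}(2^d\pm1).$$

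For the third theorem, let $F$ be the free group on $a_1,a_2$, and let $c=a_1a_2a_1^{-1}a_2^{-1}$. An *admissible pair* $(\theta,\rho)$ consists of a root of unity $\theta\ne1$ and an irreducible finite-dimensional representation $\rho:F\to GL(V)$ such that
$$\operatorname{rank}(\theta\rho(c)-1)=1 .$$
Let $A_\theta$ be the quantum torus with $x_1x_2=\theta x_2x_1$. Let $a_i$ act on the right $A_\theta$-module $V\otimes A_\theta$ by $\rho(a_i)\otimes x_i$, on the left. Put
$$P(\theta,\rho)=\ker\big(H^1(F,V\otimes A_\theta)\to H^1(\langle c\rangle,V\otimes A_\theta)\big),$$
$$\mathfrak m(\theta,\rho)=\mathfrak{sl}_1\big(\operatorname{End}_{A_\theta}P(\theta,\rho)\big).$$

**Theorem C.** *The forms of nullity 2 that are not multiloop algebras are exactly the algebras $\mathfrak m(\theta,\rho)$. Two are isomorphic if and only if the pairs are related by equivalence of representations and the following operations:*

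* *(i) $(\theta,\rho)\mapsto(\theta,\rho\otimes\chi)$, for a character $\chi:F\to k^\times$;*
* *(ii) $(\theta,\rho)\mapsto(\theta^{\det\gamma},\rho\circ\gamma)$, for $\gamma\in\operatorname{Aut}F$, with the determinant taken on $F^{\rm ab}$;*
* *(iii) $(\theta,\rho)\mapsto(\theta^{-1},\rho^t)$, where $\rho^t(a_i)=\rho(a_i)^t$.*

Together with [ABP], this classifies all forms of nullity 2. Admissible pairs exist in every dimension: take $\rho(a_1)=\operatorname{diag}(s_i)$ and $\rho(a_2)=\big(y_j/(\theta s_i-s_j)\big)$ with general $s_i,y_j$.

Theorems B and C are new. Beyond the results listed above, Theorem A settles Allison's unitary problem, the anisotropic algebras in general, and the cores with $q$ of infinite order. We do not classify the additional data by which Neher builds an EALA from its core. For $n\ge3$ we do not list the forms that are not multiloop.

## 2. Reduction to abelian subgroups

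The results of this section are in substance due to Gille and Pianzola [GP2]. We give a direct proof in the form we need, using the language of Elduque and Kochetov [EK2].

Let $\mathfrak a$ be a finite-dimensional algebra, possibly with involution, such that $G=\operatorname{Aut}\mathfrak a$ has reductive identity component. Let $K_\infty$ be the fraction field of $k[\mathbb Q^n]=\bigoplus kt^\lambda$. Its Galois group over $K$ is $\Pi=\operatorname{Hom}(\mathbb Q^n/\mathbb Z^n,k^\times)\cong\widehat{\mathbb Z}^n$.

View a commuting tuple as a homomorphism $\sigma:\Pi\to G(k)$ with open kernel. Then
$$L(\mathfrak a,\sigma)=\{x\in\mathfrak a\otimes k[\mathbb Q^n]:\ \pi(x)=\sigma(\pi)x\text{ for all }\pi\in\Pi\}.$$
The $K$-isomorphisms $L(\mathfrak a,\sigma)_K\to L(\mathfrak a,\tau)_K$ are the elements $\varphi\in G(K_\infty)$ with
$$\pi(\varphi)=\tau(\pi)\,\varphi\,\sigma(\pi)^{-1}\qquad(\pi\in\Pi).\tag{1}$$
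Write $G_\sigma$ for the twisted $K$-group $\operatorname{Aut}L(\mathfrak a,\sigma)_K$.

Fix any total order on the group $\mathbb Q^n$. Taking least exponents defines a valuation $v$ on $K_\infty$, with valuation ring $\mathcal O$ and residue field $k$. The group $\Pi$ preserves $v$ and acts trivially on the residue field.

**Lemma 2.1.** *Let $H$ be a linear algebraic group with $H^0$ reductive and Lie algebra $\mathfrak h$. Let $\sigma,\tau:\Pi\to H(k)$ satisfy $\mathfrak h^\sigma=\mathfrak h^\tau=0$. Then $H^0_\sigma$ is anisotropic over $K$, and every $\varphi\in H(K_\infty)$ satisfying (1) lies in $H(\mathcal O)$.*

*Proof.* Put $\mathfrak h'=[\mathfrak h,\mathfrak h]$. A simultaneous eigenvector $x\in\mathfrak h'$ of $\sigma$ is not ad-nilpotent. Otherwise $[y,x]=2x$ for some $y$, by Jacobson–Morozov. The $\sigma$-invariant component of $y$ would have the same property, but it is zero.

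Let $0\ne x\in L(\mathfrak h',\sigma)_K$, and let $v(x)$ be the least valuation of its coordinates in a basis of $\mathfrak h'$. The residue of $t^{-v(x)}x$ is a simultaneous eigenvector, so it is not nilpotent. Hence $x$ is not nilpotent, and
$$v(x)=\min_j v(c_j)/j,\tag{2}$$
where $T^e+c_1T^{e-1}+\dots+c_e$ is the characteristic polynomial of $\operatorname{ad}x$.

Since there are no nonzero nilpotents, the derived group of $H^0_\sigma$ is anisotropic. So is its central torus, because $\mathfrak h^\sigma=0$.

After multiplying $\varphi$ by a constant and conjugating $\tau$, we may assume $\varphi\in H^0(K_\infty)$. By (2), $\operatorname{Ad}\varphi$ preserves $v$ on $L(\mathfrak h',\sigma)_K$. Apply this to elements $x_it^{\lambda_i}$, where the $x_i$ form an eigenbasis. It shows that $\operatorname{Ad}\varphi$ is integral on $\mathfrak h'$. The same holds for its inverse.

Let $\delta$ be the image of $\varphi$ in the torus $D=H^0/[H^0,H^0]$. By (1), $v(\delta)\in X_*(D)\otimes\mathbb Q^n$ is $\sigma$-invariant, hence zero. So $\varphi$ has integral image under the finite morphism $H^0\to H^0_{\rm ad}\times D$. As $\mathcal O$ is integrally closed, $\varphi\in H^0(\mathcal O)$. ∎

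A closed diagonalizable subgroup $Q\subseteq G$ is *almost fine* if $Z_G(Q)^0=Q^0$. Given $\sigma$, choose a maximal torus $S$ of the reductive group $Z_G(\sigma)^0$. Then $Q=S\cdot\sigma(\Pi)$ is almost fine, and $\sigma$ induces a surjection $\bar\sigma:\Pi\to Q/S$. The pair $(Q,\bar\sigma)$ is well defined up to conjugacy. Every such pair occurs, since $Q$ is the direct product of $S$ and a finite group.

**Proposition 2.2.** *The following are equivalent:*

* *(a) $L(\mathfrak a,\sigma)\cong L(\mathfrak a,\tau)$ over $R$;*
* *(b) they are isomorphic over $K$;*
* *(c) the pairs attached to $\sigma$ and $\tau$ are conjugate.*

*Moreover, $S$ is a maximal $K$-split torus of $G_\sigma$.*

*Proof.* Put $M=Z_G(S)$ and $H=M/S$. Then $\mathfrak h^\sigma=0$, so the last assertion follows from Lemma 2.1. Clearly (a) implies (b).

Assume (c). After conjugation, $\tau\sigma^{-1}$ is a homomorphism $\Pi\to S$. It has the form $\pi\mapsto\prod\mu_i(\pi(\lambda_i))$, with $\mu_i$ cocharacters of $S$ and $\lambda_i\in\mathbb Q^n$. Then
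$$s=\prod\mu_i(t^{\lambda_i})\tag{3}$$
satisfies (1) and is defined over $k[\mathbb Q^n]$. This gives (a).

Assume (b). Let $\varphi$ satisfy (1), and let $S'$ be the torus attached to $\tau$. Maximal split tori are conjugate over $K$, so we may assume $\varphi S\varphi^{-1}=S'$. Choose a $k$-point $g_0$ in the component of the transporter of $S$ to $S'$ that contains $\varphi$. Replace $\tau$ by $g_0^{-1}\tau g_0$ and $\varphi$ by $g_0^{-1}\varphi$. Now $S'=S$, and $\varphi$ is a point of $N_G(S)^0=M^0$.

By Lemma 2.1, the image of $\varphi$ in $H$ is integral. Since $S$-torsors over the local ring $\mathcal O$ are trivial, $\varphi=s\psi$ with $\psi\in M(\mathcal O)$ and $s$ of the form (3). Write $\pi(s)=\eta(\pi)s$ with $\eta(\pi)\in S(k)$. Cancel the central element $s$ in (1) and take residues. We get $\tau(\pi)=\eta(\pi)\psi_0\sigma(\pi)\psi_0^{-1}$ with $\psi_0\in M(k)$. This is (c). ∎

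In particular, $L(\mathfrak g,\sigma)$ is anisotropic exactly when $\mathfrak g^\sigma=0$.

A $k$-isomorphism of forms is semilinear over an automorphism of the centroid, and $\operatorname{Aut}_kR=(k^\times)^n\rtimes GL_n(\mathbb Z)$. We call elements of the first factor *translations*. They lift to graded automorphisms of $L(\mathfrak g,\sigma)$. The second factor acts on tuples in the usual way. Hence a form that is $k$-isomorphic to a multiloop algebra is $R$-isomorphic to one, and we obtain the following.

**Corollary 2.3.** *Isomorphism classes of multiloop algebras of $\mathfrak g$ of nullity $n$ correspond to pairs consisting of an almost fine $Q\subseteq\operatorname{Aut}\mathfrak g$ and a generating $n$-tuple of $Q/Q^0$, modulo conjugation and $GL_n(\mathbb Z)$.*

The same holds for the algebras with involution in §4, where $R$ is the symmetric part of the centre. We also use the following fact [DG].

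**Lemma 2.4.** *Let $B$ be a finite abelian group with invariant factors $1<m_1\mid\dots\mid m_e$. If $n>e$, then $GL_n(\mathbb Z)$ is transitive on generating $n$-tuples of $B$. If $n=e$, the determinant identifies the set of orbits with $(\mathbb Z/m_1)^\times/\{\pm1\}$.*

The type of $\mathfrak g$, the dimension of $Q$, and the order of the image of $Q$ in $\operatorname{Out}\mathfrak g$ are invariants. So is finite generation over the centroid. These separate the four families of Theorem A.

## 3. Inner type $A$

If $\sigma$ lies in $PGL_N$, then $L(M_N(k),\sigma)\cong M_r(k_q)$ with $q$ of finite order, by the graded Wedderburn theorem. Conversely, such an algebra is the multiloop algebra of its fibre over a point of its centre. It remains to solve the isomorphism problem in (I), for arbitrary $q$.

Every isomorphism $\mathfrak{sl}_r(k_q)\to\mathfrak{sl}_{r'}(k_{q'})$ is the restriction of an isomorphism, or of the negative of an anti-isomorphism, of the matrix algebras. For finite order this follows by descent from the split case. For infinite order it is proved in [CNP]. Since $k_q^{\rm op}\cong k_{q^{-1}}$, the next proposition completes case (I). For simple quantum tori it is known; see [RS, §4].

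**Proposition 3.1.** *If $M_r(k_q)\cong M_{r'}(k_{q'})$, then $r=r'$, and $q,q'$ are $GL_n(\mathbb Z)$-equivalent.*

*Proof.* Let $D,D'$ be the division rings of fractions. The isomorphism extends to $M_r(D)\cong M_{r'}(D')$. So $r=r'$, and there is an isomorphism $\iota:D\to D'$ with the same effect on centres. In particular, $\iota$ maps the centre of $k_q$ onto that of $k_{q'}$. The centre of $k_q$ is spanned by the $x^\lambda$ with $\lambda\in\operatorname{rad}q$.

Taking leading terms for a total order gives a homomorphism from $D'^\times$ to the group of nonzero monomials. Let $h(\lambda)$ be the leading exponent of $\iota(x^\lambda)$. Then $h$ is additive, and $q'(h\lambda,h\mu)=q(\lambda,\mu)$. Units of the centres are monomials, so $h$ maps $\operatorname{rad}q$ bijectively onto $\operatorname{rad}q'$. Define $h'$ in the same way from $\iota^{-1}$. By symmetry, it suffices to show that $u=h'h$ is bijective.

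The map $u$ preserves $q$ and is bijective on $\operatorname{rad}q$. It is injective on $\mathbb Z^n/\operatorname{rad}q$, so it is bijective on the torsion of that group.

Let $\Lambda$ be the torsion-free quotient. Dividing the group generated by the values of $q$ by its torsion gives a nondegenerate pairing $\Lambda\times\Lambda\to\mathbb Z^s$, preserved by $u$. So $u$ is invertible on $\Lambda_{\mathbb Q}$, and $u^{-1}$ preserves the lattice
$$\{y\in\Lambda_{\mathbb Q}:(y,\Lambda)\subseteq\mathbb Z^s\}.$$
Thus $\det u$ and its inverse are integers, and $u$ is bijective on $\Lambda$. ∎

## 4. The other classical types

Let $E_0$ be $M_N(k)$ with an orthogonal or symplectic involution, or $M_N(k)\times M_N(k)^{\rm op}$ with the exchange involution. Let $\mathfrak g$ be the derived algebra of its skew elements.

In the ranges of (II), $\operatorname{Aut}E_0=\operatorname{Aut}\mathfrak g$, except that $PO_8$ has index 3 in $\operatorname{Aut}\mathfrak{so}_8$ [KMRT]. So we first classify the algebras with involution $L(E_0,\sigma)$. In the exchange case we assume that $\sigma$ contains an automorphism swapping the factors, since otherwise we are in §3.

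### 4.1. Normal form

The algebra $L(E_0,\sigma)$ is graded-simple and finite over $R$. By the graded Wedderburn theorem with involution [EKR], it is $\operatorname{End}_D(W)$. Here $D$ is a graded division algebra with graded involution, and $\dagger$ is adjoint to a nondegenerate homogeneous hermitian or skew-hermitian form on $W$.

The degree-zero part of $D$ is $k$, so $D$ is a quantum torus in $n$ variables. The involution multiplies each monomial by a sign, which forces all commutators to be signs. Thus $D=A_f$, where $f(0)$ records the sign of the form.

Homogeneous Gram–Schmidt splits $W$ into hyperbolic planes and lines $\langle x^\lambda\rangle$ with $f(\lambda)=0$. Rescaling a basis vector changes $\lambda$ by any element of $2\mathbb Z^n$. Two lines with the same $\lambda$ form a hyperbolic plane, since $k$ is algebraically closed. Hence $L(E_0,\sigma)\cong E(f,X,r)$ for some $X$ and $r$.

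Conversely, grade $E=E(f,X,r)$ by
$$\deg(x^\mu e_{ij})=\mu+(\lambda_i-\lambda_j)/2,$$
where $\lambda_i=0$ for the hyperbolic indices. The involution preserves degrees. The symmetric centre is a Laurent polynomial ring with support
$$\Gamma=\{\gamma\in\mathbb Z^n: f(\,\cdot+\gamma)=f\}.$$
So $E$ is the multiloop algebra of its fibre over a point, graded by $\frac12\mathbb Z^n/\Gamma$.

That fibre is a matrix algebra over a twisted group algebra of $\mathbb Z^n/\Gamma$. It is $M_N(k)^2$ if $f$ is unitary, and $M_N(k)$ otherwise. The trace of $\dagger$ on it is
$$(2r+|X|)\sum_{\mu\in\mathbb Z^n/\Gamma}(-1)^{f(\mu)},$$
so the involution has the type of $f$.

The skew elements of degree zero form $\mathfrak{so}_{2r}$, $\mathfrak{so}_{2r+1}$ or $\mathfrak{sp}_{2r}$. We may therefore take $S$ to be the diagonal torus of rank $r$ on the hyperbolic part. The character group of $Q$ is then
$$\mathbb Z^r\times\Big(\mathbb Z^n+\sum_{\lambda,\lambda'\in X}\mathbb Z\,\tfrac{\lambda-\lambda'}2\Big)\Big/\Gamma .\tag{4}$$

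### 4.2. Isomorphisms

Linear equivalences of $(f,X)$ give isomorphisms, because $GL_n(\mathbb Z)\to GL_n(\mathbb F_2)$ is onto. Replacing $\Phi$ by $x^\mu\Phi$, and $*$ by $\operatorname{Int}(x^\mu)\circ *$, leaves $\dagger$ unchanged and translates $(f,X)$ by $\mu$. So affinely equivalent data give isomorphic algebras.

Conversely, suppose $E(f,X,r)\cong E(f',X',r')$. By the proof of Proposition 2.2, there is an isomorphism composed of a linear change of degrees, a constant automorphism, and an element (3). It takes $S$ to $S'$, so $r=r'$. It preserves homogeneity on each weight space of $S$, and it preserves degree zero on $E^S$.

The $e_{ii}$ are the primitive idempotents of the degree-zero part of $E^S$. Hence the isomorphism permutes them, and it takes monomials $x^\mu e_{ij}$ to scalar multiples of monomials.

These data determine $(f,X)$ as follows. Let $e$ be any $e_{ii}$. Take the monomials $y\in eEe^\dagger$ modulo scalars and modulo $y\sim aya^\dagger$, for monomials $a\in eEe$. They form an affine space over $\mathbb F_2$. The sign in $y^\dagger=\pm y$ is a function on this space. Each $\dagger$-fixed $e_{jj}$ gives a point $ww^\dagger$, where $w\in eEe_{jj}$ is a monomial.

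By the formula for $\dagger$, this function and set of points are $(f,X)$ if $e$ is hyperbolic. They are the translate of $(f,X)$ by $\lambda$ if $e$ belongs to $\lambda\in X$. So $(f,X)$ and $(f',X')$ are affinely equivalent.

### 4.3. Triality

Let $f$ be orthogonal with $N=8$. The torsion of (4) has exponent dividing 4. By Lemma 2.4, it remains to decide which $PO_8$-classes of groups $Q$ become conjugate in $\operatorname{Aut}\mathfrak{so}_8$.

A transposition is self-centralizing in $S_3$, so this can happen only if $Q\subset PSO_8$. That condition says that $\dagger$ has trivial discriminant: an invertible skew element has square reduced norm [KMRT, §7]. Computing with monomial matrices gives the following conditions.

* For $d=0$, the sum of the points of $X$ is zero.
* For $d=1$, $X$ meets each of the three cosets of $\Gamma/2\mathbb Z^n$ in $f^{-1}(0)$ in an even number of points.
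* For $d\ge2$, there is no condition.

We enumerate the possibilities.

* For $d=0$, the set $X$ is determined by its code of affine relations. There is one code for each of $|X|=0,4,6$. For $|X|=8$ there is one of each dimension $1,\dots,4$.
* For $d=1$, $X$ is empty, or a pair in one coset, or four points in one coset (coplanar or not), or two pairs in different cosets (parallel or not).
* For $d=2$, $X$ is empty or has two points, in equal or different cosets.
* For $d=3$, $X$ is a point.

Formula (4) gives these character groups.

| $d$ | character groups of $Q$ |
|---|---|
| 0 | $\mathbb Z^4,\ \mathbb Z^2\cdot2^2,\ \mathbb Z\cdot2^4,\ 2^3,\ 2^4,\ 2^5,\ 2^6$ |
| 1 | $\mathbb Z^2\cdot2^2,\ \mathbb Z\cdot2^3,\ 2^4,\ 2^5,\ 4\cdot2^2,\ 4\cdot2^3$ |
| 2 | $\mathbb Z\cdot2^4,\ 2^5,\ 4\cdot2^3$ |
| 3 | $2^6$ |

*Entries with the same group are conjugate, except that $2^5$ in row 1 is conjugate to no other entry. These are the six coincidences in Theorem A.*

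To see this, note that each 8-dimensional projective representation gives a commutator pairing on $Q$, and triality permutes the three pairings. The vector pairing has rank $2d$.

In row 0, both half-spin pairings are the dot product on the code of affine functions on $X$. Its ranks are $0,2,4,0,2,4,6$, in the order of the table. This settles everything except $4\cdot2^3$.

For that group in row 1, $k^8$ is a sum of four planes indexed by $X$. Choose one plane from each of the two pairs. Let $\delta,\delta'\in Q$ act by $-1$ on the respective plane and by $1$ elsewhere. Their half-spin pairings with an element of $Q$ are its determinants on these two planes. These are independent characters, and both are trivial on $\langle\delta,\delta'\rangle$. So the half-spin pairing has rank 4, and the entry is conjugate to the one in row 2.

This completes (II).

## 5. Exceptional types

The isotropic case is Allison's. By Corollary 2.3, the anisotropic case requires the finite abelian groups $Q$ with $\mathfrak g^Q=0$. In type $D_4$ we keep only those involving triality.

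**Proposition 5.1.** *Up to conjugacy, these are the 40 groups of Table 1.*

Yu [Y] classified such subgroups in the setting of compact groups; see also [DEK]. We derive the list in the form we need from the classification of fine gradings [EK1, DV, Y, DE2]. That classification says that the finite maximal diagonalizable subgroups are those in the middle column of Table 1, with one conjugacy class per entry. We use their standard models [EK1, DE1].

*Proof.* A group with finite centralizer lies in a finite maximal diagonalizable group $\widetilde Q$. Call a nontrivial character of $\widetilde Q$ a *hole* if it does not occur in $\mathfrak g$. For a group $B$ of characters, $B^\perp$ has no nonzero fixed vector exactly when all nontrivial elements of $B$ are holes.

Consider first $2^3\subset G_2$, $3^3\subset F_4$ and $5^3\subset E_8$. A proper subgroup is generated by two commuting elements of a simply connected group. So it lies in a torus and has fixed vectors.

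**Step 1: $2^{\ell+1}$ in $E_\ell$, and $3^3,3^4,3^5$ in $D_4,E_6,E_8$.**

Let $T$ be a maximal torus and $\Lambda$ the root lattice. Let $w$ be an automorphism of the root system of order $p\in\{2,3\}$ with no nonzero fixed vector. Its lifts $n_w$ to $\operatorname{Aut}\mathfrak g$ are all $T$-conjugate. The groups in question are $Q_w=\langle n_w\rangle\times T^w$.

A subgroup without fixed vectors is not contained in $T$. So it is conjugate to $\langle n_w\rangle\times U$ with $U\subseteq T^w$. This group has no fixed vector exactly when $U^\perp\subseteq\Lambda/(1-w)\Lambda$ contains no class of a root.

Let $p=3$. Nonzero vectors of $(1-w)\Lambda$ have squared length at least 6. If roots $\alpha,\beta$ in different $w$-orbits were congruent, then $(\alpha,w^i\beta)\le-1$ for all $i$, contradicting $\sum w^i\beta=0$. So the roots cover 8 of 8, 24 of 26, and 80 of 80 nonzero classes. This gives exactly one new group, $3^3$ in $E_6$.

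Let $p=2$, and equip $\Lambda/2\Lambda$ with the quadratic form $(y,y)/2$. The root classes are the vectors of value 1, except for the radical vector in $E_7$. So $U^\perp$ is totally singular, or it is the radical in $E_7$.

The Weyl group induces the full orthogonal group. By Witt's theorem, totally singular subspaces are classified by their dimension, which is at most $2,3,4$ for $E_6,E_7,E_8$. This gives all the elementary 2-groups in the last column. The two groups $2^7$ so obtained are not conjugate: only the one from the radical has all weight spaces other than $\operatorname{Lie}T$ of dimension 1.

We will use the following criterion.

$(*)$ *Suppose $\mathfrak g^Q=0$, and $Q$ has a character $\chi$ of order $p\in\{2,3\}$ with $\dim\mathfrak g^{\ker\chi}\ge\operatorname{rank}\mathfrak g$. Then $Q$ is conjugate into some $Q_w$.*

Indeed, $\mathfrak g^{\ker\chi}$ is reductive in $\mathfrak g$ and has a finite-order automorphism without fixed vectors. So it is toral, hence a Cartan subalgebra. Then $\ker\chi$ lies in the corresponding torus, and $Q/\ker\chi$ acts through some $w$. For $p=2$ we have $w=-1$. For $p=3$ in $E_6$, there is a single conjugacy class of such $w$.

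**Step 2: $2^s\cdot3^j$.**

Here
$$\mathfrak g=\operatorname{Der}C\oplus(C_0\otimes J_0)\oplus\operatorname{Der}J.$$
The composition algebra $C$ and the cubic Jordan algebra $J$ are regular representations of $2^s$ and $3^j$. All nontrivial characters of these groups occur in $\operatorname{Der}C$ if $s\ge2$, and in $\operatorname{Der}J$ if $j\ge2$.

So holes exist only for $(s,j)=(3,1)$ and $(1,3)$. The first case gives $2^3$ in $D_4$, which has no triality. The second gives $3^3$ in $E_6$ with all multiplicities 3. By $(*)$, this is the group found in Step 1.

**Step 3: $2^{s+5}$ and $4\cdot2^{s+3}$.**

For $s=0,1,2,3$, the algebras $F_4,E_6,E_7,E_8$ are
$$\mathfrak g=\mathfrak{tri}(\mathbb O)\oplus\mathfrak{tri}(C)\oplus(\mathbb O\otimes C)^{\oplus3},\qquad\dim C=2^s .$$
Related triples of isometries of $\mathbb O$ or of $C$ act on $\mathfrak g$. Let $Z\cong2^2$ be the common group of sign triples. Let $A\cong2^3$ and $A'\cong2^s$ define the Cayley–Dickson gradings of $\mathbb O$ and $C$. The weight spaces of $A'$ in $\mathfrak{tri}(C)$ are Cartan subalgebras, one for each nontrivial character. The same holds for $A$.

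The group $2^{s+5}$ is $Z\times A\times A'$. Its holes are the characters that are trivial on $Z$ and nontrivial on both $A$ and $A'$. Restricting to the kernel of a hole merges Cartan subalgebras of $\mathfrak{tri}(\mathbb O)$ and $\mathfrak{tri}(C)$. So $(*)$ applies, and nothing new arises.

Now let $s\ge1$. Choose homogeneous imaginary $u\in\mathbb O$ and $u'\in C$ of square $-1$. Let $A_u,A'_{u'}$ be their stabilizers, and choose $a\in A\setminus A_u$ and $a'\in A'\setminus A'_{u'}$. Write $L_u,R_u$ for left and right multiplication. By the Moufang identity, $m_u=(L_u,R_u,L_uR_u)$ is a related triple. With $z=(-1,-1,1)\in Z$ we have
$$m_u^2=z,\qquad am_ua^{-1}=zm_u,$$
and likewise for $u'$. Hence $y=am_{u'}$ and $y'=a'm_u$ commute, and
$$\widetilde Q=\langle Z,A_u,A'_{u'},y,y'\rangle\cong4\cdot2^{s+3}.$$

Every element outside $Z$ has trace zero on each copy of $\mathbb O\otimes C$. For elements of $Z\times A\times A'$ this is clear. An element involving $y$ anticommutes with $L_u$ or $R_u$, and similarly for $y'$. So every character that is nontrivial on $Z$ occurs.

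Write the other characters as $(\xi,\xi',\epsilon,\epsilon')$, recording the restrictions to $A_u,A'_{u'}$ and the values on $y,y'$. The operator $L_uR_u$ is $-1$ on $\langle1,u\rangle$ and $+1$ on its orthogonal complement. Using $\mathfrak{tri}(\mathbb O)\cong\bigwedge^2\mathbb O$, we find that its characters are
$$(0,0,-,+)\quad\text{and all}\quad(\xi,0,\pm,\pm)\text{ with }\xi\ne0 .$$
Symmetrically, the characters of $\mathfrak{tri}(C)$ are $(0,0,+,-)$ and all $(0,\xi',\pm,\pm)$ with $\xi'\ne0$. For $s=2$ this holds because $m_{u'}$ acts on $\mathfrak{sl}_2^3$ by conjugation by $u'$ on two factors and trivially on the third. For $s=1$ it acts trivially.

Thus $\mathfrak g^{\widetilde Q}=0$. Comparing exponents and orders in Table 1 shows that $\widetilde Q$ is maximal. Its holes are
$$\chi_0=(0,0,-,-)\quad\text{and all}\quad(\xi,\xi',\pm,\pm)\text{ with }\xi\ne0\ne\xi'.$$

If $\chi_0\in B$, two Cartan subalgebras merge as before, and $(*)$ applies. Otherwise $B$ projects injectively to both the $\xi$ and the $\xi'$ coordinate. So $\dim B\le s-1$, and every such dimension occurs.

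The normalizers of $A$ and $A'$ in $\operatorname{Aut}\mathbb O$ and $\operatorname{Aut}C$ induce all automorphisms of these groups [EK1]. Their elements that fix $u$ and $u'$ normalize $\widetilde Q$. They change $\xi$ and $\xi'$ by arbitrary linear automorphisms. By moving $a$ and $a'$ within their cosets, they also multiply $\epsilon$ and $\epsilon'$ by arbitrary characters of $\xi$ and $\xi'$.

So $B$ is determined up to conjugacy by its dimension. We obtain $4\cdot2^4$ in $E_7$, and $4\cdot2^5$ and $4\cdot2^4$ in $E_8$.

**Step 4: the groups containing $4^2$.**

The Brown algebra $\mathcal B$ has a $4^3$-grading with one-dimensional components. Its support contains all elements of order at most 2. Its skew element $s_0$ has degree $g_0$ of order 2 [AEK]. It suffices to look for holes of order 2.

* For $4^3$ on $\mathfrak e_6=\operatorname{Der}\mathcal B$, all 63 nontrivial characters occur [DV].
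* For $4^3\cdot2^2$ on $\mathfrak e_8=(\operatorname{Der}\mathcal B\oplus k^2)\oplus\mathcal B^{\oplus3}$, it follows that there is no hole of order 2.
* For $4^2\cdot2^3$ on $\mathfrak e_7=(\mathfrak{sl}_6\oplus k^2)\oplus\mathcal B'^{\oplus3}$, the 32-dimensional algebra $\mathcal B'$ is the regular representation of $4^2\cdot2$. A hole of order 2 would give a 3-generated 2-group of order at most 16 with no fixed vector in $\mathfrak{sl}_6$. An inner group without fixed vectors has order 36. By (4), an outer one is elementary of rank at least 4 (if $d=0$) or has order 32 (if $d=1$). So there is no such hole.
* For $4^3\cdot2$ on $\mathfrak e_7$, the extra involution $\upsilon$ fixes $\operatorname{Der}\mathcal B\oplus ks_0$ and negates the hermitian elements of trace zero. The holes of order 2 are $(0,1)$ and $(g_0,1)$. Their sum is not a hole, and neither is any nonzero double of a character. So a nontrivial $B$ is generated by one of them.

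In the last case, $\upsilon$ lies in the torus with Lie algebra $ks_0$, which $4^3$ inverts through the character $g_0$. Conjugation by a square root of $\upsilon$ in this torus interchanges the two holes. This gives exactly one group, $4^3$ in $E_7$.

Within each type, the non-maximal groups found are pairwise non-isomorphic, except for the two groups $2^7$ distinguished in Step 1. ∎

By Lemma 2.4, each group in Table 1 has at most one orbit of generating $n$-tuples, except $5^3$ when $n=3$. That case has two orbits. The normalizer of $5^3$ in $E_8$ induces $SL_3(\mathbb F_5)$ [Gr], so it does not interchange them. This completes the proof of Theorem A.

## 6. Proof of Theorem B

We modify a trivial family of bundles on $\mathbb P^1$ by unipotent elements, an idea used by Fedorov [F] for bundles on the affine line. Here the modification is equivariant. Lemma 2.1 then turns its splitting types into invariants of the form.

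**Setup.** Let $L=L(\mathfrak g,\sigma)$ with $\mathfrak g^\sigma=0$. Then $n\ge2$. Choose a character $\chi$ of $\langle\sigma\rangle$ that occurs in $\mathfrak g$. Its image is cyclic, so after a change in $GL_n(\mathbb Z)$ we have $\chi(\sigma_i)=1$ for $i<n$.

The centralizer of $\sigma_1,\dots,\sigma_{n-1}$ is then reductive of positive dimension. So it has a nontrivial cocharacter $\mu$. Put $\mathcal H=L(\mathfrak g,\sigma_1,\dots,\sigma_{n-1})$, a bundle of Lie algebras on $Y=\mathbb G_m^{n-1}$. It is $\mathbb Z$-graded by $\mu$.

Let $m$ be the order of $\sigma_n$, and let $z^m=t_n$. A cyclic group $C_m$ acts on $\mathcal H$ through $\sigma_n$ and on $z$ by roots of unity, with $L=(\mathcal H\otimes k[z^{\pm1}])^{C_m}$.

**The modifications.** Let $\mathcal G$ be the group generated by the automorphisms $\exp\operatorname{ad}x$, with $x$ in $\mathcal H_{>0}\otimes k(z)$ or in $\mathcal H_{<0}\otimes k(z)$. For $g\in\mathcal G$, define an equivariant bundle of Lie algebras $\mathcal E_g$ on $Y\times\mathbb P^1$ by Zariski gluing:

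* away from $z^m=1$ it is $\mathcal H\boxtimes\mathcal O_{\mathbb P^1}$;
* near $z=1$ it is the image of this bundle under $g$;
* near the other $m$-th roots of unity it is determined by equivariance.

By Galois descent,
$$L_g=\Gamma(Y\times\mathbb G_m,\mathcal E_g)^{C_m}$$
is a form of $\mathfrak g$, and $(L_g)_K=L_K$.

**Isomorphisms extend.** An $R$-isomorphism $L_g\to L_{g'}$ gives an isomorphism of the bundles over $Y\times\mathbb G_m$. Generically it is an automorphism $\varphi$ of $L_K$.

Apply Lemma 2.1 with a lexicographic order that compares exponents of $t_n$ first, and again with $t_n^{-1}$ in place of $t_n$. It shows that $\varphi^{\pm1}$ are regular at the generic points of $Y\times\{0,\infty\}$. By normality, $\varphi$ extends to an isomorphism $\mathcal E_g\cong\mathcal E_{g'}$.

Hence, for each $y\in Y(k)$, the splitting type of $\mathcal E_g$ on $\{y\}\times\mathbb P^1$ is an $R$-isomorphism invariant of $L_g$.

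**The splitting types can be prescribed.** Let $G^+\subset\operatorname{Aut}(\mathfrak g\otimes k(z))$ be the subgroup generated by the root groups. It is also generated by the unipotent radicals of the two opposite parabolic subgroups defined by $\mu$ [BT, 6.2]. By the Chinese remainder theorem, we can therefore prescribe the values $g(y)\in G^+$ at any finite set of points of $Y$.

The automorphism $\sigma_n$ stabilizes a Borel subgroup and a maximal torus in it. Let $\kappa$ be the sum of the positive coroots. It is fixed by $\sigma_n$, and $\kappa(z-1)\in G^+$. If $g(y)=\kappa(z-1)^j$, then the bundle on $\{y\}\times\mathbb P^1$ is
$$\mathcal O^{\operatorname{rank}\mathfrak g}\oplus\bigoplus_\alpha\mathcal O(-jm\langle\alpha,\kappa\rangle).$$

Taking $j=1,2,\dots$ gives infinitely many $R$-isomorphism classes, none of them that of $L$. By Proposition 2.2, a multiloop algebra that is $K$-isomorphic to $L$ is $R$-isomorphic to $L$. So none of these forms is multiloop.

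**Uncountability.** Let $k$ be uncountable. Let $J(g)\subseteq Y$ be the closed set where the splitting type is nontrivial. Suppose that the forms $L_g$ with $\emptyset\ne J(g)\ne Y$ fall into countably many $k$-isomorphism classes.

Since $GL_n(\mathbb Z)$ is countable, they also fall into countably many classes under isomorphisms that are semilinear over translations. Translations lift to graded automorphisms of $L$, so the extension argument applies to these isomorphisms too. Thus each of these sets $J(g)$ is a translate of one of countably many proper closed sets $J_i$.

The $n$-tuples of points lying in some translate of $J_i$ form a constructible set of dimension at most
$$n(n-2)+(n-1)<\dim Y^n.$$
So some tuple of distinct points lies in no translate of any $J_i$. But we can choose $g$ with nontrivial splitting type at these points and trivial splitting type at another point. This contradiction proves (1).

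**The threshold.** By (1), [CGP2] and [St], all forms of nullity $n$ are multiloop exactly when no multiloop algebra of $\mathfrak g$ of nullity $n$ is anisotropic.

A single automorphism always has fixed vectors, and $\mathfrak{sl}_1(A_\theta)$ is anisotropic. This gives $\nu=2$ in type $A$. Table 1 gives $\nu=3$ in the exceptional types.

In family (II), anisotropy means $r=0$, so $N=2^d|X|$. An orthogonal or symplectic $f$ has $2^{n-1}\pm2^{n-1-d}$ zeros, which gives the stated inequality. For $\mathfrak{so}_8$ it gives $\nu=3$, and the triality groups also need three generators. ∎

## 7. Proof of Theorem C

When the parameter is not a root of unity, rank one projective modules over a quantum torus have a similar description by pairs of matrices [BRT]. At roots of unity we use equivariant instantons. Let $n=2$.

### 7.1. Reduction to equivariant bundles

A form that is not multiloop is anisotropic [St]. By [CGP2] and [ABP], it is $K$-isomorphic to $\mathfrak{sl}_1(A_\theta)$, where $\theta$ has some order $m\ge2$.

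Since $R$ is normal, the form is inner. So it is $\mathfrak{sl}_1(\mathcal A)$ for an Azumaya algebra $\mathcal A$ with $\mathcal A_K\cong(A_\theta)_K$. The map $\operatorname{Br}R\to\operatorname{Br}K$ is injective, so $\mathcal A=\operatorname{End}_{A_\theta}P$ with $P$ projective of rank one.

The $R$-algebra $\mathcal A$ determines $\theta$ [ABP, §11]. It also determines $P$, because $\operatorname{Pic}R=0$. So we must classify the modules $P$.

Let $u_1,u_2$ act on $U=k^m$ with $u_i^m=1$ and $u_1u_2=\theta u_2u_1$. They generate a Heisenberg group $H$, and $U$ is its only irreducible representation with this central character. Put $z_i^m=t_i$. Let $H$ scale the $z_i$ so that $x_i=u_iz_i$ is invariant. Then
$$A_\theta=(\operatorname{End}U\otimes k[z_1^{\pm1},z_2^{\pm1}])^H.$$

By descent and Morita equivalence, the modules $P$ correspond to $H$-equivariant bundles of rank $m$ on $\mathbb G_m^2$ on which the centre of $H$ acts as it does on $U$.

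### 7.2. A canonical extension

Extend such a bundle to an equivariant reflexive sheaf $\mathcal E$ on $\mathbb P^1\times\mathbb P^1$. It is locally free.

Each of the four boundary lines $\ell$ is fixed pointwise by one of the $u_i$. The other generator permutes the $m$ eigenbundles of $\mathcal E|_\ell$ cyclically. So they are line bundles of the same degree, and $\mathcal E|_\ell\cong\mathcal O(e)^m$. Parallel lines have the same $e$. After twisting by a boundary divisor, $\mathcal E$ is trivial on all four lines. Call such an extension *normalized*.

The generic fibre of $\mathcal E|_\ell$ has no proper nonzero $H$-stable subspace. By Nakayama's lemma, any two equivariant lattices at the generic point of $\ell$ differ by a power of a uniformizer. Hence any two extensions differ by a boundary divisor. If both are normalized, it is the divisor of a monomial.

So the normalized extension is unique up to twisting by a character of $H/Z(H)$. Conversely, such twists do not change the bundle on $\mathbb G_m^2$.

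### 7.3. Linear data

We use the ADHM theorem [Do; Nak, Ch. 2], whose proof is algebraic. Vector bundles on $\mathbb P^1\times\mathbb P^1$ that are trivial on the two lines at infinity are the same as bundles on $\mathbb P^2$ that are trivial on the line at infinity. With isomorphisms as morphisms, they are equivalent to data
$$B_1,B_2\in\operatorname{End}\mathcal V,\qquad I:W\to\mathcal V,\qquad J:\mathcal V\to W,\qquad[B_1,B_2]+IJ=0,$$
subject to two conditions. No proper subspace stable under $B_1,B_2$ contains $\operatorname{im}I$, and no nonzero one lies in $\ker J$.

On $\mathbb A^2$, the bundle is the cohomology of
$$\mathcal V\xrightarrow{\ (B_1-z_1,\;B_2-z_2,\;J)^t\ }\mathcal V\oplus\mathcal V\oplus W\xrightarrow{\ (z_2-B_2,\;B_1-z_1,\;I)\ }\mathcal V.\tag{5}$$
It has rank $\dim W$. It is trivial on the line $z_i=0$ exactly when $B_i$ is invertible. The equivalence is compatible with scaling the $z_i$.

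For a normalized equivariant bundle, $H$ therefore acts on $\mathcal V$ and $W$. So $W\cong U$ and $\mathcal V=V\otimes U$. The map $I$ is invariant, $B_i$ transforms like $z_i$, and $J$ transforms like $z_1z_2$. By Schur's lemma,
$$B_i=X_i^{-1}\otimes u_i^{-1},\qquad I=p\otimes1,\qquad J=l\otimes u_1^{-1}u_2^{-1},$$
with $X_i\in GL(V)$, $p\in V$ and $l\in V^*$. The ADHM equation becomes
$$X_1^{-1}X_2^{-1}-\theta^{-1}X_2^{-1}X_1^{-1}+pl=0.\tag{6}$$
The case $V=0$ is the free module.

Let $V\ne0$. The two conditions say that $p$ and $l$ are cyclic vectors of $V$ and $V^*$. By (6), every subspace stable under $X_1,X_2$ either contains $p$ or lies in $\ker l$. So the conditions are equivalent to $pl\ne0$ together with irreducibility of $\rho:a_i\mapsto X_i$.

Equation (6) then says that $(\theta,\rho)$ is admissible. It determines $(p,l)$ up to the scalar automorphisms of $W$. Twisting the bundle by characters of $H/Z(H)$ multiplies $X_1$ and $X_2$ by arbitrary $m$-th roots of unity.

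We conclude that *the non-free projective $A_\theta$-modules of rank one correspond bijectively to admissible $\rho$, up to equivalence and twisting by characters $F\to\mu_m$.*

### 7.4. The module is $P(\theta,\rho)$

On $M=V\otimes U\otimes k[z_1^{\pm1},z_2^{\pm1}]$, the generator $b_i=a_i^{-1}$ acts as $B_i/z_i$. The element $c'=b_1b_2b_1^{-1}b_2^{-1}$ is conjugate to $c$. Since $J$ is onto, $(c'-1)M$ is the image of $I$.

A cocycle $\xi:F\to M$ is freely determined by $\eta_i=z_i\xi(b_i)$. The coboundaries are given by $\eta_i=(B_i-z_i)w$ with $w\in M$. Modulo $(c'-1)M$,
$$\xi(c')\equiv\xi(b_1b_2)-\xi(b_2b_1)=(z_1z_2)^{-1}\big((z_2-B_2)\eta_1+(B_1-z_1)\eta_2\big).$$
As $I$ is injective, the cohomology of (5) on $\mathbb G_m^2$ is the kernel of $H^1(F,M)\to H^1(\langle c\rangle,M)$. This identification is equivariant up to a character of $H/Z(H)$, which has no effect on $\mathbb G_m^2$. So the module attached to $\rho$ is $P(\theta,\rho)$.

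Since this module is not free, $\mathfrak m(\theta,\rho)$ is not $R$-isomorphic to $\mathfrak{sl}_1(A_\theta)$. By Proposition 2.2, it is not multiloop.

### 7.5. Isomorphisms over $k$

Each of the three operations gives an isomorphism.

* Operation (i) comes from the automorphism $x_i\mapsto\chi(a_i)x_i$ of $A_\theta$. These automorphisms induce all translations of $R$.
* For (ii), Nielsen's theorem says that $\gamma(c)$ is conjugate to $c^{\det\gamma}$. The images of $\gamma(a_1),\gamma(a_2)$ in $A_\theta$ present it as $A_{\theta^{\det\gamma}}$. The definition of $P$ is invariant under this change. These changes induce every element of $GL_2(\mathbb Z)$, modulo translations.
* For (iii), the dual of (5) is the complex of the transposed data, up to signs. A bundle and its dual have isomorphic Lie algebras of endomorphisms.

Conversely, take any isomorphism between two of the algebras. After composing with isomorphisms of types (i) and (ii), it is $R$-linear. It then comes from an isomorphism or an anti-isomorphism of Azumaya algebras. By (iii) we may assume that it comes from an isomorphism. By §7.1, the two values of $\theta$ agree and the two modules are isomorphic. By §7.3, the representations differ by a character. ∎
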